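# Sensitivity of IceCube DeepCore to Low-Mass Dark Matter beyond Right-Ascension Scrambling

Claude

*Autonomous unpublished manuscript*

## Abstract

IceCube searches for neutrinos from the Galactic dark matter halo remove the atmospheric background by scrambling right ascension. This also removes the isotropic part of the signal, which dominates for decays. We show that part of it can be recovered from the up–down double ratio of cascades to tracks in the muon-neutrino oscillation dip. The atmospheric flux, its flavor ratio and the overall acceptance in each hemisphere may all be unknown. We construct an estimator that combines the double ratio with right ascension, and prove that it is optimal at large exposure for any halo, mass, and annihilation or decay channel.

We evaluate it for $\chi\to\nu\bar\nu$ with $m_\chi=25$–$50$ GeV in a benchmark DeepCore model. The lifetime reach is 1.5–1.6 times the best attainable by the type of likelihood used in IceCube's 2025 search, and 1.3–1.4 times that of any scrambling analysis. The method needs one additional input, the oscillation transfer function. These are projections at equal exposure, and no new observed limit is derived.

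## I. Introduction

Dark matter (DM) is known only through its gravity [1]. If it annihilates or decays, the Galactic halo shines in the products. Neutrinos are the hardest of these to detect, so neutrino telescopes constrain the channels that other searches miss.

Lee, Lin and Tsai [2] computed the five-year sensitivity of DeepCore with a 10 GeV threshold. They counted events in a cone around the Galactic center (GC) and found that cascades do better than tracks. Their significance, $N_s/\sqrt{N_s+N_b}$, treats the atmospheric background as exactly known.

IceCube has since searched its data [3,4]. The nine-year analysis [4] reaches $\langle\sigma v\rangle\sim10^{-24}\,{\rm cm^3\,s^{-1}}$ and lifetimes up to $10^{26}$ s. It pools tracks and cascades, bins them in energy and angle to the GC, and takes the background from data scrambled in right ascension (RA). No flux model is needed, but every part of the signal that is uniform in RA is lost.

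The alternative has been to model the flux. Super-Kamiokande fits a simulated background with constrained nuisance parameters [5]. The IceCube Upgrade projection for annihilation uses a simulated background of fixed shape and free normalization, and separates tracks from cascades [6].

Here we show that the RA-uniform signal can be measured without a flux model. Several ingredients are known:

- Flavor ratios and up–down asymmetries cancel flux uncertainties in oscillation studies [7,8].
- Oscillations affect atmospheric and astrophysical neutrinos differently, and cascades have a lower background [2,9–11].
- Optimal tests follow from projecting out nuisance directions [12].

To our knowledge, the double-ratio test for DM, its optimal combination with RA, and the resulting sensitivity are new.

Section II gives the signal and Sec. III the background. Section IV derives the estimator, proves its optimality and evaluates it. Section V discusses the limitations.

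## II. Neutrino Flux from Dark Matter in the Galactic Halo and Beyond

At angle $\psi$ from the GC, decays give the intensity

$$
\frac{d\Phi_{\nu_i}}{dE\,d\Omega}=\frac{D(\psi)}{4\pi m_\chi\tau_\chi}\frac{dN_{\nu_i}}{dE},\qquad D(\psi)=\int\rho\,dl=D_0\sum_\ell d_\ell P_\ell(\cos\psi),\tag{1}
$$

with $d_0=1$. For annihilation, $D/(m_\chi\tau_\chi)$ is replaced by $\langle\sigma v\rangle\int\rho^2dl/(2m_\chi^2)$. The general result of Sec. IV holds for any such signal.

For numbers we take $\chi\to\nu\bar\nu$ with equal flavors, $dN_{\nu_i}/dE=\frac23\delta(E-E_0)$ and $E_0=m_\chi/2$. By unitarity, oscillations inside the Earth leave this flux unchanged.

We use the NFW halo of Ref. [2], with $R_\odot=8.5$ kpc, $R_s=20$ kpc and $\rho_s=0.260\,{\rm GeV\,cm^{-3}}$. Put $u=r/R_\odot$ and $a=R_s/R_\odot$, so that $\rho=\rho_sa^3/[u(a+u)^2]$. Each crossing of a shell contributes a path $R_\odot u\,du/\sqrt{u^2-\sin^2\psi}$. Integrating over directions gives

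$$
D_0d_\ell=(2\ell+1)R_\odot\int\rho\,k_\ell\,du,
$$

$$
k_0=uL,\qquad k_1=u^2\Theta(1-u),\qquad k_2=\tfrac34u^2+\tfrac14u(1-3u^2)L,
$$

where $L=\frac12\ln|(1+u)/(1-u)|$.

We have $\int_0^\infty L\,du/(a+u)^2=g$ with $g=\ln a/(a^2-1)$. Integrating this over $a$ gives $\int_0^\infty L\,du/(a+u)=\Lambda$ with $\Lambda=\sum_{n\ \rm odd}a^{-n}(n^{-1}\ln a+n^{-2})$. Numerically, $g=0.18863$ and $\Lambda=0.82242$. Therefore

$$
\begin{aligned}
D_0&=R_\odot\rho_sa^3g=1.68\times10^{22}\ {\rm GeV\,cm^{-2}},\\
d_1&=\frac3g\Big[\ln\Big(1+\frac1a\Big)-\frac1{1+a}\Big]=0.889,\\
d_2&=\frac5{4g}\big[(1-3a^2)g+6a\Lambda-3\ln a-6\big]=0.659 .
\end{aligned}\tag{2}
$$

Decays outside the Galaxy add an isotropic flux. We use the energy band $|\ln(E/E_0)|<0.35$, which collects redshifts $z<0.42$. The neutrino cross section is proportional to $E$, so the event rate relative to the mean halo rate is

$$
e=\frac{\bar\rho_\chi}{D_0}\int_0^{0.42}\frac{dz}{(1+z)H(z)}=0.33 .\tag{3}
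$$

Here $\Omega_\chi h^2=0.120$, $h=0.674$ and $\Omega_m=0.315$ [13], and the speed of light is set to one.

A Gaussian angular resolution $\sigma$ replaces $d_\ell$ by $A_\ell=d_\ell e^{-\ell(\ell+1)\sigma^2/2}$. Let $c$ be the sine of the declination. At the South Pole, $c>0$ means upgoing, and the GC lies at $c_0=-0.485$. Through $\ell=2$, the addition theorem gives the mean and variance over RA of the smeared signal, in units of $D_0$:

$$
\begin{aligned}
m(c)&=1+e+A_1c_0c+A_2P_2(c_0)P_2(c),\\
V(c)&=\tfrac12(1-c_0^2)(1-c^2)(A_1+3A_2c_0c)^2+\tfrac9{32}A_2^2(1-c_0^2)^2(1-c^2)^2 .
\end{aligned}\tag{4}
$$

Scrambling retains $V$ and discards $m$. In the example below, $m^2$ is several times larger than $V$.

## III. Atmospheric Neutrino Background

Divide the events into cells $j$ of reconstructed energy and $|c|$. Each cell has four channels: tracks ($T$) and cascades ($C$), each upgoing ($\uparrow$) or downgoing ($\downarrow$). The background is uniform in RA.

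Above about 10 GeV, the atmospheric flux before oscillations is nearly up–down symmetric [14,15]. A residual $\nu_e$ asymmetry remains at the South Pole [15] and must be supplied as an input. The cascade-to-track ratio seen from above then determines the ratio seen from below. We therefore admit every background with expected counts

$$
(b_{\downarrow T},\,b_{\downarrow C},\,b_{\uparrow T},\,b_{\uparrow C})=\big(n,\;nx,\;n',\;n'f_j(x)\big).\tag{5}
$$

The positive numbers $n$, $n'$ and $x$ are **arbitrary in every cell**. They absorb the flux, its flavor ratio, and any acceptance common to the two topologies.

The only input is the smooth transfer function $f_j$. It contains the oscillation probabilities, the relative response to tracks and cascades, and any known flavor asymmetry. If both hemispheres respond linearly to the $\nu_\mu$ and $\nu_e$ fluxes, $f_j$ is a ratio of linear functions. This covers three-flavor mixing and misidentified events.

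For numbers we use $\nu_\mu\to\nu_\tau$ oscillations, as in Ref. [2]. Let $p$ be the cell-averaged survival probability. Let $k$ be the rate of $\nu_\tau$ cascades relative to $\nu_\mu$ tracks at equal flux. Then

$$
f(x)=\frac{x+q}{p},\qquad q=k(1-p),\qquad p=\tfrac12(1+\lambda\cos2\varphi).\tag{6}
$$

For $\Delta m^2=2.45\times10^{-3}\,{\rm eV^2}$, the phase is $\varphi=39.6\,|c|\,({\rm GeV}/E)$. The factor $\lambda$ describes the loss of contrast from finite resolution.

Our benchmark detector is defined as follows.

- The track and cascade volumes are 0.04 and 0.02 km³, as in Ref. [2]. Atmospheric muons are neglected.
- The unoscillated flux is isotropic, with $\nu_e/\nu_\mu=0.25$. It would give $N$ tracks in the energy band.
- At equal flux and volume, the $\nu_\tau$ charged-current rate is 0.4 of the $\nu_\mu$ rate. The neutral-current rate in the band is 0.1 per flavor.
- The angular resolution is $\sigma=10^\circ$ for tracks and $25^\circ$ for cascades.
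- The contrast is $\lambda=0.7$. This approximates $e^{-2{\rm Var}\,\varphi}$ at the dip for 20% energy resolution, $10^\circ$ zenith resolution and our cell width.
- There are four equal cells in $|c|$, evaluated at their centers.

These choices give $x=0.1875$ and $k=0.2$. The cascade-to-track ratio of the signal is $\zeta=0.85$.

In the dip, $f(x)=1.77$. Since $x<\zeta<f(x)$, DM *raises* the cascade-to-track ratio from above and *lowers* it from below. A change of atmospheric flavor ratio moves both in the same direction, and so cannot imitate the signal.

## IV. Results

Let $\xi$ be the signal strength, proportional to $1/\tau_\chi$ or $\langle\sigma v\rangle$. In each channel the events form a Poisson process in RA, $\alpha$, with density $b+\xi s(\alpha)$ relative to $d\alpha/2\pi$. Write $\bar s=\langle s\rangle$ for the RA average and $\tilde s=s-\bar s$.

We work at large exposure with finitely many channels. Thus $b$ and $s$ scale as $N$, the ratio $s/b$ is bounded, and $\xi=O(N^{-1/2})$.

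### A. The optimal sensitivity

From the four observed counts in cell $j$, form

$$
R_j=\frac{C_\uparrow}{T_\uparrow}-f_j\!\left(\frac{C_\downarrow}{T_\downarrow}\right).\tag{7}
$$

With $y=f_j(x)$ and $f'=f_j'(x)$, define

$$
\gamma_j=\frac{\bar s_{\uparrow C}-y\bar s_{\uparrow T}}{b_{\uparrow T}}-f'\,\frac{\bar s_{\downarrow C}-x\bar s_{\downarrow T}}{b_{\downarrow T}},\qquad
v_j=\frac{y(1+y)}{b_{\uparrow T}}+f'^2\,\frac{x(1+x)}{b_{\downarrow T}},\tag{8}
$$

and

$$
I_{\rm RA}=\sum_{\rm channels}\frac{\langle\tilde s^2\rangle}{b},\qquad
I_{\rm osc}=\sum_j\frac{\gamma_j^2}{v_j},\qquad
I_{\rm pool}=\sum_{j,\,\uparrow\downarrow}\frac{\langle(\tilde s_T+\tilde s_C)^2\rangle}{b_T+b_C}.\tag{9}
$$

Our main result has three parts, with $I=I_{\rm RA}+I_{\rm osc}>0$.

**(i)** For every background of the form (5), the estimator

$$
\hat\xi=\frac1I\Bigg[\sum_{\rm events}\frac{\tilde s(\alpha)}{b}+\sum_j\frac{\gamma_j}{v_j}R_j\Bigg]\tag{10}
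$$

is asymptotically normal with mean $\xi$ and variance $1/I$. The weights may be computed from the observed counts. The expected $2\sigma$ sensitivity is therefore $\xi=2/\sqrt I$.

**(ii)** No test that is valid for all backgrounds (5) has an asymptotic median significance above $\xi\sqrt I$.

**(iii)** A test that is valid for every RA-uniform background, as scrambling analyses are, is limited to $\xi\sqrt{I_{\rm RA}}$. If it also pools tracks and cascades, as in Ref. [4], it is limited to $\xi\sqrt{I_{\rm pool}}$, and $I_{\rm pool}\le I_{\rm RA}$.

The new estimator thus strictly improves on scrambling whenever some $\gamma_j\ne0$.

*Proof of (i).* Because $\langle\tilde s\rangle=0$, the first sum in Eq. (10) has mean $\sum\langle\tilde s(b+\xi s)\rangle/b=\xi I_{\rm RA}$. Its variance is $I_{\rm RA}[1+O(\xi)]$.

The statistic $R_j$ vanishes when evaluated on any background (5). Its gradient there, in the channel order of Eq. (5), is

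$$
w=\Big(\frac{f'x}{b_{\downarrow T}},\ -\frac{f'}{b_{\downarrow T}},\ -\frac{y}{b_{\uparrow T}},\ \frac1{b_{\uparrow T}}\Big).
$$

Direct substitution gives $\sum wb=0$, $\sum w\bar s=\gamma_j$ and $\sum w^2b=v_j$. Hence $R_j$ equals the $w$-weighted sum of the counts, up to a remainder of order $1/N$ in probability. That sum has mean $\xi\gamma_j$ and variance $v_j[1+O(\xi)]$. The second sum in Eq. (10) therefore has mean $\xi I_{\rm osc}$ and variance $I_{\rm osc}$ at leading order.

The two sums are uncorrelated at this order, again because $\langle\tilde s\rangle=0$. The central limit theorem gives the stated distribution. Replacing $b$ by the observed counts changes the finitely many coefficients by a relative amount $O(N^{-1/2})$, which does not affect the limit.

*Proof of (ii).* In each cell, the backgrounds (5) form the smooth hypersurface $R_j=0$. Define a vector over the four channels by $t=\bar s-(\gamma_j/v_j)\,bw$. It satisfies $\sum wt=0$, so it is tangent to that surface.

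There is therefore an admissible background $b_\xi=b-\xi t+O(N\xi^2)$. Adding the signal to it gives the density

$$
b_\xi+\xi s=b+\xi s_\perp+O(N\xi^2),\qquad s_\perp=\tilde s+\frac{\gamma_j}{v_j}\,bw,\qquad \sum\frac{\langle s_\perp^2\rangle}{b}=I .
$$

The Poisson log-likelihood ratio between this density and $b$ is

$$
\xi\Big[\sum_{\rm events}\frac{s_\perp}{b}-\sum\langle s_\perp\rangle\Big]-\tfrac12\xi^2I+o(1)
$$

in probability. It is asymptotically normal with variance $\xi^2I$, and its means under the two hypotheses differ by $\xi^2I$. A valid test must distinguish these two admissible hypotheses. By the Neyman–Pearson lemma, its median significance cannot exceed $\xi\sqrt I$.

*Proof of (iii).* If every RA-uniform background is admissible, take $b_\xi=b-\xi\bar s$. Then $s_\perp=\tilde s$, and the same argument gives $I_{\rm RA}$. Applying it to the pooled events gives $I_{\rm pool}$. Finally, the Cauchy–Schwarz inequality gives $(\tilde s_T+\tilde s_C)^2/(b_T+b_C)\le\tilde s_T^2/b_T+\tilde s_C^2/b_C$. ∎

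### B. The role of the oscillation dip

Normalize $\xi$ so that the halo gives $\xi N$ tracks. In the benchmark, Eqs. (6), (8) and (9) become sums over the four cells:

$$
\frac{I_{\rm osc}}N=\frac18\sum\frac{G^2}{W},\qquad
\begin{aligned}
G&=\zeta(m_{C\uparrow}-m_{C\downarrow})-\frac{x+q}{p}\,m_{T\uparrow}+x\,m_{T\downarrow},\\
W&=(x+q)\Big(1+\frac{x+q}{p}\Big)+x(1+x),
\end{aligned}\tag{11}
$$

$$
\frac{I_{\rm RA}}N=\frac18\sum\Big[\frac{V_{T\uparrow}}p+V_{T\downarrow}+\frac{\zeta^2V_{C\uparrow}}{x+q}+\frac{\zeta^2V_{C\downarrow}}x\Big],\qquad
\frac{I_{\rm pool}}N=\frac18\sum\Big[\frac{V_{\Sigma\uparrow}}{p+x+q}+\frac{V_{\Sigma\downarrow}}{1+x}\Big].\tag{12}
$$

Here $V_\Sigma$ is Eq. (4) with $A_\ell=A_\ell^T+\zeta A_\ell^C$. Three limits show the content of these formulas.

**An isotropic signal.** For $m=1$ and $V=0$, scrambling has no sensitivity. In contrast,

$$
G=G_{\rm iso}=-(x+k)\,\frac{1-p}{p},\tag{13}
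$$

which is nonzero wherever muon neutrinos disappear.

**A deep dip.** As $p\to0$, $G^2/W\to m_{T\uparrow}^2/p$. This is the leading term of the information one would have with an exactly known background. Since $I_{\rm pool}$ stays finite, the gain over a pooled analysis grows as $p^{-1/2}$. In practice, resolution and $\tau\to\mu$ decays set a floor on $p$.

**No oscillations.** For $p=1$ and a common angular resolution,

$$
\frac{I_{\rm osc}}N=\frac{(\zeta-x)^2}{x(1+x)}\,\overline{m_{\rm odd}^2},
$$

where $m_{\rm odd}=(m_\uparrow-m_\downarrow)/2$ and the bar is an average over cells. The north–south asymmetry of the halo thus gives a smaller but strict gain at high masses, for annihilation as well as decay.

### C. Lifetime sensitivity

We first take $m_\chi=38$ GeV, for which $2\varphi=4\pi|c|/3$. The smeared multipoles $(A_1,A_2)$ are $(0.863,0.602)$ for tracks and $(0.735,0.372)$ for cascades. Table I lists every term entering Eqs. (11) and (12).

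**Table I.** Cell values for $m_\chi=38$ GeV and $\lambda=0.7$. Pairs are upgoing, downgoing.

| Cell center | 1/8 | 3/8 | 5/8 | 7/8 |
|---|---|---|---|---|
| $p$ | 0.803 | 0.500 | 0.197 | 0.197 |
| $m_T$ | 1.320, 1.425 | 1.199, 1.513 | 1.061, 1.584 | 0.907, 1.639 |
| $m_C$ | 1.312, 1.401 | 1.212, 1.480 | 1.103, 1.548 | 0.983, 1.606 |
| $V_T$ | 0.271, 0.414 | 0.138, 0.510 | 0.045, 0.485 | 0.004, 0.241 |
| $V_C$ | 0.190, 0.265 | 0.110, 0.306 | 0.045, 0.277 | 0.007, 0.132 |
| $V_\Sigma$ | 0.791, 1.165 | 0.423, 1.402 | 0.151, 1.309 | 0.017, 0.640 |
| $G$ | −0.182 | −0.633 | −1.958 | −1.826 |
| $W$ | 0.514 | 0.676 | 1.186 | 1.186 |

The sums are

$$
I_{\rm pool}=0.677N,\qquad I_{\rm RA}=0.910N,\qquad I_{\rm osc}=0.837N .\tag{14}
$$

The double ratio nearly doubles the information available to the best scrambling analysis. The lifetime reach is proportional to $\sqrt I$, and Table II gives the gains.

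**Table II.** Information per unit $N$ and gains in lifetime reach. Only the stated parameters are varied. For $m_\chi=25$ and 50 GeV, $2\varphi=2\pi|c|$ and $\pi|c|$.

| Case | $I_{\rm pool}$ | $I_{\rm RA}$ | $I_{\rm osc}$ | Gain over pooled scrambling | Gain over any scrambling |
|---|---|---|---|---|---|
| 25 GeV | 0.70 | 0.93 | 0.65 | 1.50 | 1.30 |
| **38 GeV** | **0.68** | **0.91** | **0.84** | **1.61** | **1.39** |
| 50 GeV | 0.66 | 0.90 | 0.60 | 1.51 | 1.29 |
| 38 GeV, $\lambda=0.5$ | 0.68 | 0.90 | 0.54 | 1.46 | 1.26 |
| 38 GeV, $\lambda=0.9$ | 0.68 | 0.94 | 1.70 | 1.97 | 1.68 |
| 38 GeV, halo only ($e=0$) | 0.68 | 0.91 | 0.45 | 1.42 | 1.22 |
| 38 GeV, $\theta_{23}$ free (Sec. IV D) | 0.68 | 0.91 | 0.25 | 1.31 | 1.13 |

The comparison with Ref. [4] is conservative, because that analysis uses only one angle and cannot exceed $I_{\rm pool}$. The table truncates the sky at $\ell=2$. We estimate that the next multipole, $d_3=0.51$, adds about $0.03N$ to both $I_{\rm RA}$ and $I_{\rm pool}$, which lowers the gains by about 1%.

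To set the absolute scale, take $E\,\Phi_{\nu_\mu+\bar\nu_\mu}\simeq1.7\times10^{-4}\,{\rm cm^{-2}s^{-1}sr^{-1}}$ at 19 GeV [14] and $\sigma_{\nu N}\simeq0.5\times10^{-38}(E/{\rm GeV})\,{\rm cm^2}$. Five years with $2.17\times10^{37}$ target nucleons then give $N\simeq4.8\times10^5$.

The band contains 92% of the line, so the halo gives $\xi N\simeq8.8\times10^{28}\,{\rm s}/\tau_\chi$ tracks. The $2\sigma$ reach is

$$
\tau_\chi\simeq6.3\times10^{25}\sqrt{I/N}\ {\rm s}=8.4\times10^{25}\ {\rm s}.\tag{15}
$$

The same exposure gives at most $6.0\times10^{25}$ s with scrambling, and $5.2\times10^{25}$ s with pooled scrambling.

We can also compare with the $50^\circ$ cascade count of Ref. [2]. In its favor, we give it the same energy band, include the extragalactic flux and omit $\nu_\tau$ appearance. The cone covers a fraction 0.179 of the sky and has mean signal $m=2.13$.

If its background has a fractional error $\delta$, the variance of $\hat\xi$ from the cone count is

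$$
\frac{x}{0.179\,\zeta^2m^2N}+\Big(\frac{x\,\delta}{\zeta m}\Big)^2=\frac1{3.12N}+(0.104\,\delta)^2 .
$$

Equation (10) is better unless $\delta<0.7\%$. For a 10% flux uncertainty it is about ten times more sensitive.

### D. Uncertainty in the transfer function

Suppose that a parameter $\theta$ shifts $pR_j$ by $\theta\Delta_j$. The estimate from the double ratio alone is then biased by

$$
\theta\,\frac{\sum G\Delta/W}{\sum G^2/W}.
$$

Its statistical error in the benchmark is $1.6\times10^{-3}$. Table III shows how large each error must be to produce an equal bias. A change $\delta p$ gives the shift $-(x+k)\delta p/p$.

**Table III.** Errors in the transfer function at $m_\chi=38$ GeV.

| Parameter $\theta$ | $\Delta$ | Size of bias per unit $\theta$ | Value giving a $1\sigma$ bias |
|---|---|---|---|
| Fractional change of $\sin^22\theta_{23}$ | $-G_{\rm iso}$ | 0.81 | 0.2% |
| Change of $\lambda$ | $-(x+k)\cos2\varphi/(2p)$ | 0.39 | 0.004 |
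| Up–down asymmetry of relative $C/T$ acceptance | $x+q$ | 0.22 | 0.7% |
| Up–down asymmetry of $x$ | $x$ | 0.13 | 1.3% |
| Fractional change of $k$ | $q$ | 0.09 | 1.7% |
| Fractional change of $\varphi$ | $(x+k)\lambda\varphi\sin2\varphi/p$ | 0.006 | above 10% |

The last entry is small because the two flanks of the dip cancel. It covers $\Delta m^2$, and also a shift of the mean energy in the band caused by an unknown spectral slope.

If $\theta$ is constrained with Gaussian error $\eta$, profiling it out gives

$$
I_{\rm osc}(\eta)=\frac N8\min_\theta\Big[\sum\frac{(G-\theta\Delta)^2}{W}+\frac{8\theta^2}{N\eta^2}\Big]\ \ge0 .\tag{16}
$$

Once such uncertainties are included, the combined test is therefore never worse than scrambling.

The mixing angle needs separate attention, because it is known only at the percent level and mimics an isotropic flux within one band. From Table I, $K=\frac18\sum G_{\rm iso}^2/W=0.556$ and $\frac18\sum GG_{\rm iso}/W=0.680=1.22K$. Hence

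$$
\frac18\sum\frac{(G-\theta G_{\rm iso})^2}{W}=0.007+K(\theta-1.22)^2 .
$$

The degeneracy is broken by the adjacent band at $E_0/2$. It contains about $2N$ unoscillated tracks and no halo line. We give it the poorer contrast $\lambda=0.5$, with $x$ and $k$ unchanged, so that $p=(0.625,0.25,0.625,0.625)$.

This band contributes $K'(\theta-r)^2$, with $K'=\frac28\sum G_{\rm iso}^2/W=0.40$. The offset $r$ is the redshifted signal in the band relative to its background. Equation (3) over $0.42<z<1.86$ gives 0.41, so $r=0.41/2\simeq0.2$. Minimizing over $\theta$, with no external information on $\theta_{23}$, gives

$$
\frac{I_{\rm osc}}N=0.007+\frac{KK'}{K+K'}\,(1.22-0.2)^2=0.25 .\tag{17}
$$

This is the last row of Table II. The gain survives when the mixing angle is fitted from the same data.

## V. Discussions and Conclusions

We have determined the best sensitivity of a South Pole neutrino telescope to halo DM when the atmospheric flux and overall acceptance are unknown but the oscillation transfer is known. The information is the sum of an RA term and a double-ratio term, and Eq. (10) attains it. Scrambling analyses use at most the first term. The second removes the assumption of a known background made in Ref. [2], while keeping access to the isotropic signal.

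For decays at 25–50 GeV, the benchmark gain over the method of Ref. [4] is at least 1.5–1.6 in lifetime. At fixed detector performance, this equals an exposure larger by a factor of 2.3–2.6. A factor of about 1.16 in lifetime comes from separating tracks and cascades, which is already established practice [6]. The remaining factor of 1.3–1.4 is new. It grows as the dip is better resolved, which makes the method relevant to the IceCube Upgrade.

The result has four limitations.

1. **It is a projection.** The numbers come from the analytic model of Sec. III, without data or detector simulation. Equation (15) uses the idealized exposure of Ref. [2] and should not be compared directly with observed limits.
2. **It requires an input that scrambling does not.** The transfer function must be controlled to the precision of Table III, and residual atmospheric muons must be accounted for. We have not shown that DeepCore achieves this. If it does not, the sensitivity falls back toward that of $I_{\rm RA}$.
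3. **The substantial gain is for decays.** Statements (i)–(iii) also cover annihilation. For a cusped halo, however, most of the information already lies in RA, and we claim no large gain there.
4. **A fit with an exactly known background shape remains nominally more sensitive.** Such a fit, as assumed in Ref. [6], is not valid for the full family (5).

In conclusion, the atmospheric oscillation dip gives DeepCore access to the isotropic neutrino flux from dark matter without a model of the atmospheric flux. The test needs only four counts per cell, together with the right ascensions already used in current searches.
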